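\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sn}{\mathbb S^{n}}
\newcommand{\bbr}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\frg}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Slice transforms with many centers]
{Injectivity and inversion of spherical slice transforms with an arbitrary set of centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
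We study the Funk type transform that integrates a function on the unit sphere $\sn$ over its sections by $k$-planes, $2\le k\le n$, through the points of a given set $A$. These points may lie inside the sphere, outside it, or at infinity. For every $A$ and every $1\le p\le\infty$ we give a necessary and sufficient condition for injectivity on $L^p(\sn)$. Such conditions were known for one center and, in the class of continuous functions, for two centers. The answer depends on the M\"obius group generated by the reflections in the centers. If $p\ge n/(k-1)$, injectivity fails exactly when this group is finite and has no relation of odd length. For smaller $p$ it is governed by a Poincar\'e series. We also give an explicit iteration that reconstructs the function whenever it is uniquely determined.
\end{abstract}

\maketitle

\section{Introduction}

The integrals of a function on the unit sphere $\sn\subset\bbr^{n+1}$ over great subspheres determine only its even part. Rubin \cite{Ru19} proved the corresponding statement for $f\in L^1(\sn)$ and hyperplanes through any interior point: a weighted even part of $f$ can be reconstructed, and the weighted odd part is lost. It is natural to try to recover the lost part by using more points. In this paper we determine exactly when this is possible and show how to do it.

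\medskip
\noindent{\bf The Problem, Earlier Work, and Main Results.}
\medskip

A {\it center} is a point of the projective closure of $\bbr^{n+1}$ that does not lie on $\sn$. Planes through a center at infinity are those parallel to the corresponding direction. Fix $2\le k\le n$, and let $s=k-1$. The {\it slice transform} with center $a$ is
\begin{equation}\label{Fa}
(\F_af)(\zeta)=\int_{\zeta\cap\sn}f\,d\sigma,
\end{equation}
where $\zeta$ is a $k$-plane through $a$ that meets the open unit ball and $d\sigma$ is the $s$-dimensional surface measure. Given a nonempty set $A$ of centers, finite or not, we ask when $\F_Af=(\F_af)_{a\in A}$ determines $f$.

Let $\tau_ax$ be the second point at which the line through $a$ and $x\in\sn$ meets $\sn$. The reflections $\tau_a$, $a\in A$, generate a group $\Gamma$ of M\"obius transformations. We say that $A$ has an {\it odd relation} if a product of an odd number of these reflections is the identity.

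One interior center was studied by Salman \cite{Sa}, Quellmalz \cite{Q,Q1}, and Rubin \cite{Ru19}. Agranovsky and Rubin \cite{AR1,AR2} treated all $k$ and exterior centers, and showed that two interior centers determine a continuous function. For points on the sphere itself, where a single transform is already injective, see \cite{Ru19,Ru21}. The strongest earlier criterion known to us is due to Agranovsky \cite{Ag}: {\it if $A$ consists of two points, then $\F_A$ is non-injective on $C(\sn)$ if and only if $\Gamma$ is finite.} The same paper discusses larger finite sets of centers and poses open questions. The idea of studying $\F_A$ through $\Gamma$ comes from \cite{AR1,Ag}.

Our first aim is to solve the injectivity problem for all $A$, $k$, and $p$. If $\Gamma$ is discrete and $1\le p<\infty$, then $\F_A$ is non-injective on $L^p(\sn)$ if and only if $A$ has no odd relation and
\begin{equation}\label{main}
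\sum_{\gamma\in\Gamma}|\gamma'(x)|^{\,n-sp}<\infty\quad\text{on a set of positive measure}
\end{equation}
(Theorem \ref{discrete}). If $\Gamma$ is not discrete, then $\F_A$ is injective except for one explicit family of configurations (Theorem \ref{nondiscrete}). In both cases we describe the whole kernel. These theorems have the following consequences.

\begin{itemize}
\item On $C^\infty(\sn)$, $C(\sn)$, and $L^p(\sn)$ with $p\ge n/s$, injectivity fails exactly when $\Gamma$ is finite and there is no odd relation. Thus Agranovsky's criterion extends to all $A$ if $n$ is even, but not if $n$ is odd (Theorem \ref{smooth} and Example \ref{oddex}).
\item If $sp>n/2$, or if $k=n$ and $A$ is finite, then \eqref{main} is equivalent to convergence of the classical Poincar\'e series of $\Gamma$ with exponent $n-sp$ (Theorem \ref{classical}). The bound $n/2$ is sharp.
\item The least number of interior centers that can determine all functions in $L^p(\sn)$ is $\max(2,\lceil n+2-sp\rceil)$. In the setting of \cite{Ru19}, where $k=n$ and $p=1$, this number is three, and the suitable triples are described by one determinant (Corollaries \ref{number} and \ref{three}).
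\end{itemize}

Our second aim is reconstruction. Theorem \ref{inversion} gives an explicit linear iteration that converges to $f$ in measure in every injective case. For $f\in L^{n/s}(\sn)$ there is also a series that converges in norm.

Section 2 collects preliminaries. Discrete and non-discrete groups are treated in Sections 3 and 4, particular cases in Section 5, and reconstruction in Section 6. The sharpness of the bound $n/2$ is proved in the Appendix.

\section{Preliminaries}

\subsection{Notation}
We write $dx$ for the rotation-invariant probability measure on $\sn$, $|E|$ for the measure of $E$, and $L^p=L^p(\sn)$. Further, $o$ is the origin and $B(x,r)=\{y\in\sn:|y-x|\le r\}$. Functions are real-valued, and equalities between measurable functions are understood almost everywhere. Centers at infinity count as exterior. For $1\le p<\infty$ we put
\[
\alpha=n-sp .
\]

\subsection{M\"obius Transformations}
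We recall some standard facts; see \cite{Be,Ni}. Equip $\bbr^{n+2}$ with the form
\[
\la\xi,\eta\ra=\xi_1\eta_1+\dots+\xi_{n+1}\eta_{n+1}-\xi_{n+2}\eta_{n+2},
\]
to which orthogonality in $\bbr^{n+2}$ will refer. Put $\hat a=(a,1)$ for $a\in\bbr^{n+1}$, and $\hat a=(\omega,0)$ for the point at infinity with direction $\omega$. Then $\la\hat a,\hat a\ra$ is negative for interior centers and positive for exterior ones.

Let $G$ be the group of linear maps that preserve the form and the cone $\{t\hat x:t>0,\ x\in\sn\}$. It acts projectively, and is transitive on interior centers and on exterior centers. On $\sn$ it acts conformally, with linear distortion $|g'(x)|$ given by $g\hat x=|g'(x)|^{-1}\widehat{gx}$, and
\begin{equation}\label{mv}
|gx-gy|^2=|g'(x)|\,|g'(y)|\,|x-y|^2 .
\end{equation}
Write $g^{-1}\hat o=(\omega\sinh\rho,\cosh\rho)$, where $\omega\in\sn$ and $\rho=\rho(g)$ is the hyperbolic distance from $o$ to $go$. With $b_g=\omega\tanh(\rho/2)$ we have
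\begin{equation}\label{der}
|g'(x)|=\frac{1-|b_g|^2}{|x-b_g|^2}\ge e^{-\rho(g)},\qquad
e^{-\rho(g)}\le1-|b_g|^2\le4e^{-\rho(g)} .
\end{equation}
A subgroup of $G$ is discrete if and only if each set $\{\rho\le R\}$ contains finitely many of its elements. Its {\it limit set} is then the set of accumulation points of the points $b_\gamma$.

For a center $a$, let
\[
R_a\xi=\xi-2\frac{\la\xi,\hat a\ra}{\la\hat a,\hat a\ra}\,\hat a .
\]
As an element of $G$, the reflection $\tau_a$ is $R_a$ if $a$ is exterior and $-R_a$ if $a$ is interior. We have $|\tau_a'(x)|=|1-|a|^2|/|x-a|^2$ for finite $a$, and $|\tau_a'|=1$ for $a$ at infinity. Define
\[
(T_gf)(x)=|g'(x)|^sf(gx),\qquad W_a=T_{\tau_a},\qquad f_a^+=\tfrac12(f+W_af).
\]
If $f$ is extended to the cone as a homogeneous function of degree $-s$, then $T_gf$ is simply $f\circ g$. For $f\in L^1$ the map $g\mapsto T_gf$ is continuous from $G$ to $L^1$.

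\subsection{The Slice Transform with One Center}
The next lemma is proved in \cite{Ru19} for $k=n$ and interior $a$, and in \cite{AR1,AR2} for continuous $f$. The same reduction works in general.

\begin{lemma}\label{one}
If $f\in L^1$, then $\F_af$ exists almost everywhere, and the functions $\F_af$ and $f_a^+$ determine each other. In particular, $\F_af=0$ if and only if $W_af=-f$.
\end{lemma}

\begin{proof}
A conformal map $g$ multiplies $s$-dimensional surface measure by $|g'|^s$, and $g\tau_ag^{-1}=\tau_{ga}$. Hence
\[
(\F_aT_gf)(\zeta)=(\F_{ga}f)(g\zeta),\qquad W_aT_g=T_gW_{ga},
\]
and it is enough to consider one center of each type. If $a=o$, then $\F_a$ is the totally geodesic Funk transform. It annihilates odd functions and is explicitly invertible on even integrable functions \cite{Ru13}.

Let $a$ be the infinite point of the last coordinate axis. Then $\zeta=\zeta_0\times\bbr$, where $\zeta_0$ is an $s$-plane in $\bbr^n$ at distance $t<1$ from the origin. Projection onto $\zeta_0$ gives
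\[
(\F_af)(\zeta)=\sqrt{1-t^2}\int_{\zeta_0}\varphi,\qquad
\varphi(y)=\frac{2f_a^+(y,\sqrt{1-|y|^2})}{\sqrt{1-|y|^2}},
\]
where $\varphi(y)=0$ for $|y|\ge1$. Here $\varphi\in L^1(\bbr^n)$, and the $s$-plane transform is explicitly invertible on this space \cite{Ru13}.
\end{proof}

Thus the kernel of $\F_A$ in $L^p$ is
\begin{equation}\label{ker}
\K_A^p=\{f\in L^p:\ W_af=-f\ \text{ for all }a\in A\}.
\end{equation}

\subsection{Odd Relations and Finite Reflection Groups}
If $A$ has an odd relation, then \eqref{ker} gives $f=-f$, so that $\K_A^1=\{0\}$. Otherwise there is a homomorphism $\chi:\Gamma\to\{\pm1\}$ with $\chi(\tau_a)=-1$ for $a\in A$, and the condition in \eqref{ker} reads $T_\gamma f=\chi(\gamma)f$, $\gamma\in\Gamma$.

\begin{lemma}\label{odd}
If $A$ has an odd relation, then $n$ is odd, $A$ contains an interior center, and $A$ lies in no projective hyperplane.
\end{lemma}

\begin{proof}
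The relation means that $R_{a_1}\cdots R_{a_l}=(-1)^iI$, where $l$ is odd and $i$ is the number of interior terms among $a_1,\dots,a_l$. The left-hand side has determinant $-1$, so $i$ and $n$ are odd. It also fixes each vector orthogonal to all $\hat a_j$, so every such vector is zero.
\end{proof}

The following lemma is classical. Arguments of this kind were used in integral geometry by Agranovsky and Quinto \cite{AQ}.

\begin{lemma}\label{cox}
Let $\Gamma_0$ be the group generated by a set $\mathcal R$ of orthogonal reflections in linear hyperplanes of $\bbr^q$, $q\ge2$. A nonzero $h\in L^1(\mathbb S^{q-1})$ with $h\circ R=-h$ for all $R\in\mathcal R$ exists if and only if $\Gamma_0$ is finite. An odd function of this kind exists if and only if, in addition, $q$ is odd or $-I\notin\Gamma_0$. In both cases $h$ can be chosen to be a polynomial.
\end{lemma}

\begin{proof}
We have $h\circ w=(\det w)h$ for $w\in\Gamma_0$. Hence a nonzero spherical harmonic component of $h$ vanishes on the mirror of every reflection in $\Gamma_0$, and there are only finitely many mirrors. The group $\Gamma_0$ permutes their unit normals and fixes the vectors orthogonal to all of these, so it is finite. If $-I\in\Gamma_0$ and $q$ is even, then $h$ is even.

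Conversely, let $H=\Gamma_0$ and $\chi=\det$ in the first case. In the second case let $H=\pm\Gamma_0$. The hypothesis allows us to extend $\det|_{\Gamma_0}$ to a character $\chi$ of $H$ with $\chi(-I)=-1$. Choose a point with trivial stabilizer in $H$, and a polynomial $h_0$ equal to $1$ there and to $0$ on the rest of the orbit. Then $h=\sum_{w\in H}\chi(w)\,h_0\circ w$ is as required.
\end{proof}

\section{Discrete Groups: the Kernel via Poincar\'e Series}

In this section $\Gamma$ is discrete and $1\le p<\infty$. Put
\[
P_\alpha(x)=\sum_{\gamma\in\Gamma}|\gamma'(x)|^\alpha,\qquad
D_\alpha=\{x\in\sn:P_\alpha(x)<\infty\}.
\]
The set $D_\alpha$ is invariant, because the chain rule gives
\begin{equation}\label{Pinv}
P_\alpha(\gamma x)\,|\gamma'(x)|^\alpha=P_\alpha(x).
\end{equation}
The main difficulty is that $\Gamma$ may act recurrently on a set of positive measure. The next lemma shows that functions in the kernel vanish there. Its proof adapts the density point argument of Sullivan \cite{Su}.

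\begin{lemma}\label{wander}
Let $t>0$, and let $u\ge0$ be a finite measurable function with $u(\gamma x)|\gamma'(x)|^t=u(x)$ for all $\gamma\in\Gamma$. Up to a null set, $\{u>0\}$ is a countable union of measurable sets $E$ such that $\gamma E\cap E\ne\emptyset$ for only finitely many $\gamma$.
\end{lemma}

\begin{proof}
Setting $u=0$ on an invariant null set, we may assume that the equation holds everywhere. Fix an integer $K\ge1$, and let $H=\{K^{-t}\le u\le K^t\}$. Then
\begin{equation}\label{HH}
y\in H,\ \gamma y\in H\quad\Longrightarrow\quad K^{-2}\le|\gamma'(y)|\le K^2 .
\end{equation}
By the Lebesgue density theorem and Egorov's theorem, almost all of $H$ is covered by countably many sets $E\subset H$ for which
\begin{equation}\label{dens}
\sup_{x\in E}|B(x,r)\setminus H|=o(r^n),\qquad r\to0 .
\end{equation}
It suffices to show that each such $E$ has the required property.

Let $x\in E$ and $\gamma x\in E$, and put $b=b_\gamma$, $r=\sqrt{1-|b|^2}$. By \eqref{der} and \eqref{HH}, $|x-b|\le Kr$. On the annulus $Z=\{y\in\sn:3Kr\le|y-x|\le4Kr\}$ we therefore have $2Kr\le|y-b|\le5Kr$. By \eqref{der} and \eqref{mv},
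\[
(5K)^{-2}\le|\gamma'(y)|\le(2K)^{-2},\qquad|\gamma y-\gamma x|\le2Kr,\qquad y\in Z.
\]
In view of \eqref{HH}, every $y\in Z$ satisfies $y\notin H$ or $\gamma y\notin H$. Hence
\[
|Z|\le|B(x,4Kr)\setminus H|+(5K)^{2n}\,|B(\gamma x,2Kr)\setminus H| .
\]
For small $r$ the left-hand side is at least $cr^n$ with $c>0$. The right-hand side is $o(r^n)$, uniformly in $x$ and $\gamma$, by \eqref{dens}. So $r$ is bounded below, $\rho(\gamma)$ is bounded above, and only finitely many $\gamma$ can occur.
\end{proof}

The set $D_\alpha$ has a Borel fundamental set. To see this, discard the points fixed by a nontrivial element of $\Gamma$, which form an invariant null set. If $x\in D_\alpha$, the largest term of $P_\alpha(x)$ exists and occurs finitely many times. By \eqref{Pinv}, $P_\alpha$ attains its minimum over the orbit of $x$ at finitely many points. Choose the lexicographically first of them. The chosen points form a Borel set $\Phi$ whose translates are disjoint and cover almost all of $D_\alpha$.

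\begin{theorem}\label{discrete}
Let $\Gamma$ be discrete, $1\le p<\infty$, and $\alpha=n-sp$. The transform $\F_A$ is non-injective on $L^p$ if and only if $A$ has no odd relation and $|D_\alpha|>0$. In this case all functions in $\K_A^p$ vanish outside $D_\alpha$, and restriction to $\Phi$ is an isometry of $\K_A^p$ onto $L^p(\Phi,P_\alpha\,dx)$.
\end{theorem}

\begin{proof}
We may assume that there is no odd relation. Let $f\in\K_A^p$ and $u=|f|^p$. Then $u(\gamma x)|\gamma'(x)|^{sp}=u(x)$, so for every measurable set $E$,
\begin{equation}\label{unfold}
\int_EuP_\alpha\,dx=\sum_\gamma\int_Eu(\gamma x)\,|\gamma'(x)|^n\,dx=\sum_\gamma\int_{\gamma E}u\,dx .
\end{equation}
If $E$ is one of the sets of Lemma \ref{wander}, its translates have bounded overlap, and the last sum is finite. Hence $P_\alpha<\infty$ almost everywhere on $\{f\ne0\}$. Taking $E=\Phi$ in \eqref{unfold}, we get $\|f\|_p^p=\int_\Phi|f|^pP_\alpha\,dx$.

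Conversely, given $h\in L^p(\Phi,P_\alpha\,dx)$, put
\[
f(\gamma x)=\chi(\gamma)\,|\gamma'(x)|^{-s}h(x),\qquad x\in\Phi,\quad\gamma\in\Gamma,
\]
and $f=0$ elsewhere. The chain rule gives $W_af=-f$ for $a\in A$, and \eqref{unfold} gives $f\in L^p$. Finally, $L^p(\Phi,P_\alpha\,dx)\ne\{0\}$ exactly when $|D_\alpha|>0$.
\end{proof}

We now compare $P_\alpha$ with the classical Poincar\'e series
\[
\Sigma(\alpha)=\sum_{\gamma\in\Gamma}e^{-\alpha\rho(\gamma)}.
\]

\begin{theorem}\label{classical}
Let $\Gamma$ be discrete, and let $A$ have no odd relation. If $\Sigma(n-sp)=\infty$, then $\F_A$ is injective on $L^p$. The converse holds in each of the following cases:
\begin{itemize}
\item[(a)] $sp>n/2$;
\item[(b)] the limit set of $\Gamma$ is not all of $\sn$, which is so whenever $A$ lies in a projective hyperplane;
\item[(c)] $k=n$ and $A$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
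Let first $\alpha\le0$. Then $\Sigma(\alpha)<\infty$ means that $\Gamma$ is finite, and in that case $D_\alpha=\sn$. If $\Gamma$ is infinite, choose $\gamma_j$ with $b_{\gamma_j}\to\omega\in\sn$. Then $|\gamma_j'(x)|\to0$ for $x\ne\omega$, so $|D_\alpha|=0$.

Let $\alpha>0$. By \eqref{der}, $P_\alpha\ge\Sigma(\alpha)$, which gives the first assertion. Now suppose that $\Sigma(\alpha)<\infty$. We must show that $|D_\alpha|>0$.

(a) Here $2\alpha<n$, so $\int|x-b|^{-2\alpha}dx$ is bounded for $|b|\le1$. By \eqref{der}, $P_\alpha$ is integrable.

(b) If $x$ is not in the limit set, which is closed, then $\inf_\gamma|x-b_\gamma|>0$, and $x\in D_\alpha$ by \eqref{der}. If all $\hat a$, $a\in A$, are orthogonal to some $v\ne0$, then $\gamma v=\pm v$. Hence $\la\gamma^{-1}\hat o,v\ra$ is bounded, and every limit point $\omega$ satisfies $\la\hat\omega,v\ra=0$.

(c) Here $\alpha\le1$, so by (a) only the case $n=2$, $\alpha=1$ remains. By \eqref{der}, the set $\{|\gamma'|\ge1\}$ has measure at most $ce^{-\rho(\gamma)}$. The Borel--Cantelli lemma gives $\sup_\gamma|\gamma'(x)|<\infty$ almost everywhere. Sullivan \cite{Su} proved that for a finitely generated discrete group of orientation-preserving M\"obius maps of $\mathbb S^2$, almost every limit point is horospherical, that is, satisfies $\sup_\gamma|\gamma'(x)|=\infty$. We apply this to the orientation-preserving subgroup of $\Gamma$, which is finitely generated and has the same limit set. The limit set is therefore null, and (b) applies.
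\end{proof}

\begin{remark}
Let $\Gamma$ be infinite, and let $\delta$ be the exponent of convergence of $\Sigma$. In the cases (a)--(c), $\F_A$ is injective for $p>(n-\delta)/s$ and non-injective for $p<(n-\delta)/s$. At the endpoint it is injective exactly when $\Sigma(\delta)=\infty$.

Whenever $sp\le n/2$, the converse in Theorem \ref{classical} fails for some countable $A$; see the Appendix. We do not know whether it can fail for finite $A$. Theorem \ref{discrete} does not depend on this question.
\end{remark}

\section{Non-discrete Groups: the Kernel via Lie Algebras}

Now let $\Gamma$ be non-discrete. Products of an even number of the reflections $\tau_a$ form a normal subgroup of index at most two, which is also non-discrete. Its closure has a Lie algebra $\frg\ne\{0\}$, which consists of operators skew-symmetric with respect to $\la\cdot,\cdot\ra$. By continuity,
\begin{equation}\label{flow}
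T_{\exp X}f=f,\qquad X\in\frg,\quad f\in\K_A^1 .
\end{equation}
Define $(v\wedge w)\xi=\la v,\xi\ra w-\la w,\xi\ra v$. For $X\in\frg$, direct calculation gives
\begin{equation}\label{comm}
X(v\wedge w)-(v\wedge w)X=Xv\wedge w+v\wedge Xw
\end{equation}
and $X-R_aXR_a=2\la\hat a,\hat a\ra^{-1}\,\hat a\wedge X\hat a$. Since $\Gamma$ normalizes $\frg$, it follows that
\begin{equation}\label{wedge}
\hat a\wedge X\hat a\in\frg,\qquad X\in\frg,\quad a\in A .
\end{equation}

\begin{lemma}\label{ext}
If $\K_A^1\ne\{0\}$, then $\frg\hat a=\{0\}$ for every exterior $a\in A$.
\end{lemma}

\begin{proof}
Let $u$ be a multiple of $\hat a$ with $\la u,u\ra=1$, and suppose that $v=Xu\ne0$ for some $X\in\frg$. Then $v\perp u$, and after scaling $X$ we may assume that $\kappa=\la v,v\ra\in\{1,0,-1\}$. Put $g_t=\exp(t\,u\wedge v)$, so that $R_ag_tR_a=g_{-t}$.

Take $f\in\K_A^1$ and regard it as a Borel function on the cone. By \eqref{flow}, \eqref{wedge}, and Fubini's theorem, for almost every $\xi$ we have $f(g_t\xi)=f(\xi)$ for almost all $t$. Redefine $f(\xi)$ to be the essential value of $t\mapsto f(g_t\xi)$ if this function is essentially constant, and $0$ otherwise. This changes $f$ on a null set, and now $f(g_t\xi)=f(\xi)$ for all $t$ and $\xi$.

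The function $\phi(t)=\la g_t\xi,u\ra$ satisfies
\[
\phi''=-\kappa\phi,\qquad\phi(0)=\la\xi,u\ra,\qquad\phi'(0)=-\la\xi,v\ra .
\]
We claim that it has a zero for almost every $\xi$ on the cone. This is clear if $\kappa=1$. If $\kappa=0$, it holds when $\la\xi,v\ra\ne0$. If $\kappa=-1$, the form is positive definite on $\{u,v\}^\perp$. Then $\la\xi,\xi\ra=0$ gives $|\phi(0)|<|\phi'(0)|$ unless $\xi$ lies in the span of $u$ and $v$, and the claim follows.

If $\phi(t)=0$, then $R_ag_t\xi=g_t\xi$, that is, $R_a\xi=g_{2t}\xi$. Hence $W_af=f$. Since also $W_af=-f$, we get $f=0$. Thus $\K_A^1=\{0\}$, a contradiction.
\end{proof}

Let $U$ be the span of the vectors $\hat a$ with $a\in A$ interior.

\begin{lemma}\label{int}
Suppose that $\K_A^1\ne\{0\}$. Then $\dim U\ge2$, $\hat a\in U^\perp$ for every exterior $a\in A$, and $v\wedge w\in\frg$ for all $v,w\in U$.
\end{lemma}

\begin{proof}
Let $N=\{\xi:\frg\xi=\{0\}\}$, and let $V$ be the span of all $\hat a$, $a\in A$. Each $\gamma\in\Gamma$ acts as $\pm I$ on $\bbr^{n+2}/V$, so the range of each $X\in\frg$ lies in $V$. If $V\subset N$, this range also lies in $V^\perp$, by skew-symmetry. But $V\cap V^\perp$ is isotropic and so has dimension at most one, while the rank of $X$ is even. This would give $\frg=\{0\}$. Hence $\hat a\notin N$ for some $a\in A$, and this $a$ is interior by Lemma \ref{ext}.

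The subspace $N$ is invariant under each $R_b$, $b\in A$. Therefore it either contains $\hat b$ or is orthogonal to $\hat b$. In particular $N\perp\hat a$, so the form is positive definite on $N$. Consequently $\hat b\notin N$ for every interior $b$, and $N\subset U^\perp$. With Lemma \ref{ext}, this proves the second assertion. If $a$ were the only interior center, $\Gamma$ would fix $\hat a$, contrary to $\hat a\notin N$. So $\dim U\ge2$.

For any interior $a\in A$, put $V_a=\bbr\hat a\oplus\frg\hat a$. This is an orthogonal sum of dimension at least two. If $v,w\in\frg\hat a$, then $\hat a\wedge v$ and $\hat a\wedge w$ belong to $\frg$ by \eqref{wedge}, and their commutator is $\la\hat a,\hat a\ra\,v\wedge w$. Thus
\begin{equation}\label{Va}
v\wedge w\in\frg\qquad\text{for all }v,w\in V_a .
\end{equation}
If $X\in\frg$ and $v\in V_a$, then \eqref{comm} and \eqref{Va} give $\hat a\wedge Xv\in\frg$. Applying this operator to $\hat a$, we find that $Xv\in V_a$. So $V_a$ is $\frg$-invariant.

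Let $b\in A$ be another interior center, and let $z$ be the orthogonal projection of $\hat b$ onto $V_a$. Then $\la z,z\ra<0$. For every nonzero $w\in V_a\cap z^\perp$ we have $\la w,w\ra>0$ and
\[
(z\wedge w)\hat b=\la z,z\ra w,\qquad(z\wedge w)w=-\la w,w\ra z .
\]
Since $V_b$ is $\frg$-invariant, it contains $w$ and $z$. Hence $V_a\subset V_b$, and by symmetry $V_a=V_b$. It follows that $U\subset V_a$, and \eqref{Va} completes the proof.
\end{proof}

Suppose that $A$ has interior points, and let $q=\dim U^\perp$. This is the codimension in $\bbr^{n+1}$ of the affine hull of the interior centers. The space $U^\perp$ is Euclidean. Let $y=y(x)$ be the orthogonal projection of $\hat x$ onto $U^\perp$. For $q\ge1$ consider the functions
\begin{equation}\label{model}
f(x)=|y|^{-s}h(y/|y|),
\end{equation}
where $h$ is defined on the unit sphere $\mathbb S^{q-1}$ of $U^\perp$. After a transformation from $G$, $U^\perp$ is spanned by the first $q$ coordinate vectors, and bispherical coordinates give
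\begin{equation}\label{norm}
\|f\|_p^p=c\,\|h\|_{L^p(\mathbb S^{q-1})}^p\int_0^1t^{q-1-sp}(1-t^2)^{(n-1-q)/2}\,dt,\qquad1\le q\le n .
\end{equation}
An interior reflection $\tau_a$, $a\in A$, acts as $-I$ on $U^\perp$. So, whether or not $\Gamma$ is discrete, the function \eqref{model} satisfies $W_af=-f$ for such $a$ if and only if $h$ is odd.

\begin{theorem}\label{nondiscrete}
Let $\Gamma$ be non-discrete and $1\le p<\infty$. The transform $\F_A$ is non-injective on $L^p$ if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $A$ has at least two interior points, and $\hat a\in U^\perp$ for all exterior $a\in A$;
\item[(ii)] $sp<q$;
\item[(iii)] the reflections $R_a|_{U^\perp}$, with $a\in A$ exterior, generate a finite group, which does not contain $-I$ if $q$ is even.
\end{itemize}
In this case $\K_A^p$ consists of the functions \eqref{model} in which $h\in L^p(\mathbb S^{q-1})$ is odd and $h\circ R_a=-h$ for all exterior $a\in A$.
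\end{theorem}

\begin{proof}
Let $0\ne f\in\K_A^p$. Lemma \ref{int} gives (i). Together with \eqref{flow}, it also shows that $f$, as a function on the cone, is invariant under the connected Lorentz group of $U$. If $q=0$, this group is transitive on the cone. Then $f$ is constant and homogeneous of degree $-s\ne0$, which is impossible. If $q\ge1$, the group is transitive on each set of points of the cone with a given projection $y\ne0$. Hence $f$ depends only on $y$ and has the form \eqref{model}.

Now \eqref{norm} gives $h\in L^p(\mathbb S^{q-1})$ and (ii); in particular, $q\ge2$. The equations $W_af=-f$ are equivalent to the stated symmetries of $h$, and Lemma \ref{cox} gives (iii). Conversely, under (i)--(iii) every such $h$ defines an element of $\K_A^p$, and Lemma \ref{cox} provides a nonzero $h$.
\end{proof}

\section{Particular Cases}

\subsection{Continuous Functions and Large Exponents}
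The next theorem applies to $C^\infty(\sn)$, $C(\sn)$, and $L^p$ with $n/s\le p\le\infty$. For hyperplane sections this includes $L^2$.

\begin{theorem}\label{smooth}
Let $\mathcal X$ be a linear subspace of $L^{n/s}$ containing all real-analytic functions. The following are equivalent.
\begin{itemize}
\item[(a)] $\F_A$ is non-injective on $\mathcal X$.
\item[(b)] $\Gamma$ is finite and $A$ has no odd relation.
\item[(c)] For some $g\in G$, all points of $gA\setminus\{o\}$ are at infinity, and the reflections in the linear hyperplanes orthogonal to their directions generate a finite group $\Gamma_0\subset O(n+1)$. Moreover, if $o\in gA$ and $n$ is odd, then $-I\notin\Gamma_0$.
\end{itemize}
If $n$ is even, or if $A$ has at most $n+1$ points, these conditions mean simply that $\Gamma$ is finite.
\end{theorem}

\begin{proof}
Assume (a) and take $p=n/s$. Conditions (i) and (ii) of Theorem \ref{nondiscrete} are incompatible, since (i) gives $q\le n$. So $\Gamma$ is discrete. As $P_0$ is the order of $\Gamma$, Theorem \ref{discrete} gives (b).

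Assume (b). The vector $\sum_\gamma\gamma\hat o$ represents an interior point fixed by $\Gamma$, which we move to $o$. A reflection $\tau_a$ fixes $o$ only if $a=o$ or $a$ is at infinity. If $n$ is odd and $-I\in\Gamma_0$, then $-I=\tau_o$ is a product of an even number of the generators of $\Gamma_0$. For $o\in gA$ this would be an odd relation. This proves (c).

Under (c), Lemma \ref{cox} with $q=n+1$ gives a nonzero polynomial $h$ in the kernel of $\F_{gA}$. Then $T_gh$ is real-analytic and lies in the kernel of $\F_A$. The last assertion follows from Lemma \ref{odd}.
\end{proof}

\begin{example}\label{oddex}
Let $A$ consist of $o$ and the infinite points of the $n+1$ coordinate axes. Then $\Gamma$ has order $2^{n+1}$. If $n$ is odd, there is an odd relation, so $\F_A$ is injective even on $L^1$. No proper subset of $A$ gives injectivity on $C^\infty(\sn)$.
\end{example}

\subsection{Interior Centers}
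For three interior centers put
\[
c_{ij}=\frac{1-a_i\cdot a_j}{\sqrt{(1-|a_i|^2)(1-|a_j|^2)}},\qquad\Delta=\det(c_{ij})_{i,j=1}^3 .
\]
The Gram matrix of the vectors $u_i=\hat a_i/\sqrt{1-|a_i|^2}$ is $(-c_{ij})$. Hence $\Delta\ge0$, with equality exactly for collinear centers. If $\Delta>0$, the maps $\tau_{a_i}=-I-2\la\cdot,u_i\ra u_i$ act as half-turns on the hyperbolic plane through the centers. The trace of their product on $U$ is
\[
3-4(c_{12}^2+c_{13}^2+c_{23}^2)+8c_{12}c_{13}c_{23}=4\Delta-1 .
\]
Thus the product corresponds to a matrix in $SL(2,\bbr)$ with trace $\pm2\sqrt\Delta$. If $\Delta<1$, it is a rotation through an angle $\theta$ with $\cos^2(\theta/2)=\Delta$.

\begin{corollary}\label{number}
Let $N\ge2$ and $1\le p<\infty$. A set of $N$ interior centers for which $\F_A$ is injective on $L^p$ exists if and only if $N\ge n+2-sp$.
\end{corollary}

\begin{proof}
If $N<n+2-sp$, then $q\ge n+2-N>sp$, and \eqref{model} with a nonzero linear $h$ belongs to $\K_A^p$.

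Let $N\ge n+2-sp$. If $N=2$, then $p\ge n/s$, and any two centers will do by Theorem \ref{smooth}(c). If $N\ge3$, choose three centers with $0<\Delta<1$ and $\theta/\pi$ irrational. This is possible because $\Delta$ takes all small positive values. The product of their reflections has infinite order and an interior fixed point, so $\Gamma$ is non-discrete. Choose the other centers so that $q=\max(n+2-N,0)\le sp$, and apply Theorem \ref{nondiscrete}.
\end{proof}

\begin{corollary}\label{three}
Let $k=n$, and let $A$ consist of three interior centers. Then $\F_A$ is injective on $L^1$ if and only if $0<\Delta\le1$.
\end{corollary}

\begin{proof}
If $\Delta=0$, then $q=n>s$, and \eqref{model} gives a nontrivial kernel. Let $\Delta>0$, so that $q=s$ and $\alpha=1$. The group $\Gamma$ acts by $\pm I$ on $U^\perp$. Hence its restriction to $U$ has a kernel of order at most two, and the image is discrete exactly when $\Gamma$ is.

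We use the following result \cite[Section 11.5]{Be} on a group generated by three half-turns about non-collinear points whose product has trace $\pm2\lambda$, $\lambda>0$. If $\lambda>1$, the group is discrete and of the second kind. If $\lambda\le1$ and the group is discrete, it has finite coarea. The Poincar\'e series with exponent $1$ converges for Fuchsian groups of the second kind and diverges for those of finite coarea \cite{Ni}, for any base point. The discrete case now follows from Lemma \ref{odd} and Theorem \ref{classical}(b). In the non-discrete case $\Delta\le1$, and $\F_A$ is injective by Theorem \ref{nondiscrete}.
\end{proof}

\begin{example}
For the vertices of an equilateral triangle with center $o$ and circumradius $t\in(0,1)$, we have $\Delta=27t^4/(4(1-t^2)^3)$. Hyperplane sections through these points determine every continuous function for all $t$. They determine every integrable function exactly when $t\le1/2$.
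\end{example}

\section{Reconstruction via Averaging}

Replacing $A$ by a dense subset does not change the kernel, so we assume that $A$ is at most countable. Fix numbers $m_a>0$ with $\sum_am_a=1$. By Theorem \ref{smooth}, injectivity on $L^p$ with $p>n/s$ is equivalent to injectivity on $L^{n/s}$. We therefore assume that $1\le p\le n/s$, so that $0\le\alpha<n$.

Write $j_a=|\tau_a'|$ and define
\[
\cL w=\sum_am_a\frac{w+j_a^\alpha\,(w\circ\tau_a)}{1+j_a^n},\qquad
\M z=\sum_am_a\frac{z-j_a^\alpha\,W_az}{1+j_a^n}.
\]
By Lemma \ref{one}, the functions $f_a^+$ are known from $\F_Af$. Starting with $w_0=1$ and $\varphi_0=0$, put
\begin{equation}\label{iter}
w_{i+1}=\cL w_i,\qquad
\varphi_{i+1}=\M\varphi_i+2\sum_am_a\frac{j_a^\alpha\,(w_i\circ\tau_a)}{1+j_a^n}\,f_a^+ .
\end{equation}
Each $w_i$ is bounded above by $2^i$ and below by a positive constant. A bar will denote arithmetic means, as in $\bar w_N=(w_0+\dots+w_{N-1})/N$. Our approximation to $f$ is $\bar\varphi_N/\bar w_N$.

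For the proof we need the operators
\[
Q_\pm u=\sum_am_a\frac{u\pm j_a^n\,(u\circ\tau_a)}{1+j_a^n},\qquad Q=Q_+ .
\]
The weights in $Q$ are those of Barker's rule for reversible Markov chains \cite{Ba}. The fraction in $Q$ is the conditional expectation onto $\tau_a$-invariant functions. Hence $Q$ is a nonnegative self-adjoint operator on $L^2$ with $Q1=1$. Both $Q_\pm$ are convex combinations of operators that are contractions of $L^1$ and of $L^2$. By strict convexity, $u\in L^2$ is fixed by $Q_\pm$ if and only if $u\circ\tau_a=\pm u$ for all $a$.

By von Neumann's ergodic theorem and the density of $L^2$ in $L^1$, the arithmetic means of $Q_\pm^iu$ converge in $L^1$ for every $u\in L^1$. For $Q_-$ the limit changes sign under every $\tau_a$. For $Q$ it is the conditional expectation $\mathbf Eu$ with respect to the $\Gamma$-invariant sets.

Call a finite measurable function $v\ge0$ an {\it invariant weight} if $v=j_a^{sp}\,(v\circ\tau_a)$ for all $a$. The set $\{v>0\}$ is then invariant. Countably many invariant weights can be pieced together on disjoint invariant sets. So there is one for which $Y=\{v>0\}$ is largest up to null sets. The set $Y$ may be empty.

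\begin{lemma}\label{growth}
$\bar w_N\to\infty$ in measure on $\sn\setminus Y$.
\end{lemma}

\begin{proof}
The measure $d\nu_a=j_a^n(1+j_a^n)^{-1}dx$ is $\tau_a$-invariant, and $j_a\circ\tau_a=1/j_a$. Hence the adjoint $\cL^*$, acting on nonnegative functions, is obtained from $\cL$ by replacing the exponent $n-sp$ with $n+sp$. The Cauchy--Schwarz inequality gives $Q\sqrt{w\psi}\le\sqrt{\cL w\cdot\cL^*\psi}$. By induction, $Q^ih\le\sqrt{w_i\,\cL^{*i}(h^2)}$ for $h\ge0$. Taking $h=w_i^{-1/2}$, we obtain
\[
\Big(\int h\Big)^2\le\int h\,Q^ih\le\Big(\int\cL^{*i}(h^2)\Big)^{1/2}=\Big(\int h^2w_i\Big)^{1/2}=1 .
\]
The first inequality holds because $Q^i$ is a nonnegative self-adjoint operator that fixes constants. Thus the functions $h_i=w_i^{-1/4}$ lie in the unit ball of $L^2$.

For $h\ge0$ put $\mathcal Hh=(\cL(h^{-4}))^{-1/4}$, with $0^{-4}=\infty$ and $\infty^{-1/4}=0$. The map $\mathcal H$ is concave, by Minkowski's inequality for negative exponents. Since $\mathcal Hh_i=h_{i+1}$ and $h_0=1$, we have $\mathcal H\bar h_N\ge\bar h_N-1/N$.

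Let $h$ be the weak limit of a subsequence of $\bar h_N$. By Mazur's lemma, suitable convex combinations of the tails of this subsequence converge to $h$ almost everywhere. Concavity and Fatou's lemma give $\mathcal Hh\ge h$. In other words, the function $w=h^{-4}$, with values in $(0,\infty]$, satisfies $\cL w\le w$. In particular, $Z=\{w<\infty\}$ is invariant up to a null set.

On $Z$ put $r_a=j_a^{-sp}(w\circ\tau_a)/w$. Then $r_a\circ\tau_a=1/r_a$, and
\begin{align*}
0\ge\int_Z\Big(\frac{\cL w}{w}-1\Big)dx&=\sum_am_a\int_Z(r_a-1)\,d\nu_a\\
&=\frac12\sum_am_a\int_Z\Big(r_a+\frac1{r_a}-2\Big)d\nu_a .
\end{align*}
So $r_a=1$ on $Z$ for all $a$, which means that $h^4$ is an invariant weight. Therefore $h=0$ outside $Y$. As this holds for every weak limit, $\int_{\sn\setminus Y}\bar h_N\to0$. Finally, $\bar w_N^{-1/4}\le\bar h_N$ by Jensen's inequality.
\end{proof}

\begin{theorem}\label{inversion}
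Let $f\in L^p$, $1\le p\le n/s$. Then $\bar\varphi_N/\bar w_N$ converges in measure to $f-f^*$, where $f^*\in\K_A^p$ and $\|f^*\|_p\le\|f\|_p$. In particular, whenever $\F_A$ is injective on $L^p$,
\[
f=\lim_{N\to\infty}\frac{\varphi_0+\dots+\varphi_{N-1}}{w_0+\dots+w_{N-1}}\qquad\text{in measure.}
\]
\end{theorem}

\begin{proof}
Let $\theta=1-1/p$, so that $\alpha+s=\alpha\theta+n/p$. H\"older's inequality shows that
\begin{equation}\label{hold}
|z|\le w^\theta u^{1/p}\quad\Longrightarrow\quad|\M z|\le(\cL w)^\theta(Qu)^{1/p},
\end{equation}
and the same bound holds for the sum of the absolute values of the terms of $\M z$. In particular, $\M$ is bounded on $L^p$, and the series in \eqref{iter} converge absolutely almost everywhere.

The last term in \eqref{iter} equals $w_{i+1}f-\M(w_if)$. Hence $z_i=w_if-\varphi_i$ is equal to $\M^if$. Put $u_i=Q^i(|f|^p)$. By \eqref{hold}, $|z_i|\le w_i^\theta u_i^{1/p}$, and another application of H\"older's inequality gives
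\begin{equation}\label{err}
\Big|f-\frac{\bar\varphi_N}{\bar w_N}\Big|^p=\Big|\frac{\bar z_N}{\bar w_N}\Big|^p\le\frac{\bar u_N}{\bar w_N}.
\end{equation}
Here $\bar u_N\to\mathbf E|f|^p$ in $L^1$. By Lemma \ref{growth}, the error tends to $0$ in measure outside $Y$.

Let $v$ be an invariant weight with $\{v>0\}=Y$. On $Y$ we have
\[
\cL(\psi/v)=(Q\psi)/v,\qquad\M(v^{-\theta}\psi)=v^{-\theta}Q_-\psi ,
\]
and therefore $w_i=(Q^iv)/v$ and $z_i=v^{-\theta}Q_-^i(v^\theta f)$. Applying the ergodic theorem to the truncations of $v$, we see that $\bar w_N\to\infty$ in measure on $\{\mathbf Ev=\infty\}$. So the error tends to $0$ there as well.

It remains to consider the invariant set $Y_1=Y\cap\{\mathbf Ev<\infty\}$. Dividing $v$ by $\mathbf Ev$, we may assume that $\mathbf Ev=1$ on $Y_1$. Then $v$ and $v^\theta f$ are integrable on $Y_1$. Consequently $\bar w_N\to1/v$ and $\bar z_N\to v^{-\theta}\psi$ in measure on $Y_1$, where $\psi\circ\tau_a=-\psi$ for all $a$. Thus the error converges to the function $f^*$ that equals $v^{1/p}\psi$ on $Y_1$ and $0$ elsewhere. It satisfies $W_af^*=-f^*$, and \eqref{err} gives
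\[
\|f^*\|_p^p\le\int_{Y_1}v\,\mathbf E|f|^p\,dx=\int_{Y_1}|f|^p\,dx .\qedhere
\]
\end{proof}

For two interior centers, the series of \cite[Section 5]{AR1} reconstructs a continuous function in the $L^p$-norm only if $p<n/s$. Averaging gives norm convergence at the endpoint, for every injective configuration.

\begin{proposition}
Let $\F_A$ be injective on $L^{n/s}$, and put $S=\frac12\sum_am_a(I-W_a)$. For every $f\in L^{n/s}$,
\[
f=\sum_{i=0}^\infty S^i\Big(\sum_am_af_a^+\Big)\qquad\text{in the norm of }L^{n/s}.
\]
\end{proposition}

\begin{proof}
The inner sum is $(I-S)f$, so we must show that $S^Nf\to0$. The operators $W_a$ are isometries of $L^{n/s}$, and $1<n/s<\infty$. By strict convexity, the fixed vectors of $S$ form the space $\K_A^{n/s}=\{0\}$. A reflexive space is the direct sum of $\ker(I-S)$ and the closure of the range of $I-S$ for any contraction $S$ \cite[Section 2.1]{Kr}. So this range is dense. Finally, $S=(I+T)/2$ with $\|T\|\le1$, and the binomial formula gives $\|S^N(I-S)\|\le2^{-N}\binom N{\lfloor N/2\rfloor}\to0$.
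\end{proof}

\section{Appendix}

We show that the condition $sp>n/2$ in Theorem \ref{classical} cannot be weakened. The construction is in the spirit of Patterson's infinitely generated groups of the first kind with small exponent of convergence \cite{Pa}.

\begin{proposition}
If $sp\le n/2$, there is a countable set $A$ of exterior centers, without odd relations, such that $\Gamma$ is discrete and $\Sigma(n-sp)<\infty$, but $\F_A$ is injective on $L^p$.
\end{proposition}

\begin{proof}
Here $\alpha\ge n/2$. For a finite exterior center $a$, let $B_a\subset\bbr^{n+1}$ be the closed ball with center $a$ and radius $r_a=\sqrt{|a|^2-1}$. On $\sn$, the map $\tau_a$ coincides with the inversion in $\partial B_a$. This inversion is an isometry of the Poincar\'e ball, and its Euclidean distortion at $z$ is $r_a^2/|z-a|^2$.

{\bf 1.} We construct $A$ as a union of finite sets $A_1,A_2,\dots$. Put $\Lambda(\ell)=1$ if $\alpha>n/2$, and $\Lambda(\ell)=\log(1/\ell)$ if $\alpha=n/2$. Counting points in dyadic shells, we find $C\ge1$ such that for $\ell<1/e$ and each point $\omega'$ of any $\ell$-separated subset of $\sn$,
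\[
\sum_{\omega\ne\omega'}|\omega-\omega'|^{-2\alpha}\le C\ell^{-2\alpha}\Lambda(\ell),
\]
the sum being taken over this subset. Let $c_0=4^{-2\alpha-1}/C$.

Let $K_i$ be the union of the balls $B_a$ with $a\in A_1\cup\dots\cup A_{i-1}$. Choose $\eta_i\in(0,1/2)$ so that
\begin{equation}\label{collar}
|\{x\in\sn:0<\dist(x,K_i)<4\eta_i\}|\le2^{-i}.
\end{equation}
For $\ell\le\eta_i^2$, define $r$ by $(r/\ell)^{2\alpha}\Lambda(\ell)=c_0$, so that $r<\ell/4$. Take a maximal $\ell$-separated subset of $\sn$. Let $A_i$ consist of the points $\sqrt{1+r^2}\,\omega$, where $\omega$ belongs to this subset and $\dist(\omega,K_i)\ge2\eta_i$. Then $\dist(a,K_i)\ge\eta_i$ for $a\in A_i$, and all the balls are disjoint. Since $r^{2\alpha}\#A_i=O(\ell^{2\alpha-n}/\Lambda(\ell))\to0$ as $\ell\to0$, we can fix $\ell$ so small that
\begin{equation}\label{small}
(r/\eta_i)^{2\alpha}\,\#A_i\le20^{-i}.
\end{equation}
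By the choice of $c_0$,
\begin{equation}\label{same}
\sum_{a\in A_i\setminus\{a_0\}}\Big(\frac{4r}{|a-a_0|}\Big)^{2\alpha}\le\frac14,\qquad a_0\in A_i .
\end{equation}

{\bf 2.} Put $t(a,b)=(r_a/\dist(a,B_b))^{2\alpha}$ for $a\ne b$, and $t(a,a)=0$. If $b\in A_j$, then
\[
\sum_{a\in A_i}t(a,b)\le\begin{cases}20^{-i},&i>j,\\ 1/4,&i=j,\\ 5/4,&i<j.\end{cases}
\]
The first two bounds follow from \eqref{small} and \eqref{same}. For the third, let $a_0$ be a point of $A_i$ nearest to $b$. Then $t(a_0,b)\le1$, while for the other points $\dist(a,B_b)\ge|a-b|/2\ge|a-a_0|/4$, so that \eqref{same} applies. Setting $\lambda(a)=10^i$ for $a\in A_i$, we get
\[
\sum_a\lambda(a)\,t(a,b)\le\Big(\frac5{36}+\frac14+\frac1{20}\Big)\lambda(b)\le\frac12\lambda(b).
\]

Let $\gamma=\tau_{a_1}\cdots\tau_{a_l}$, where neighboring centers are distinct. The corresponding inversions, applied successively, move $o$ into $B_{a_l},B_{a_{l-1}},\dots,B_{a_1}$. The distortion of their product at $o$ is $1-|b_\gamma|^2$. By \eqref{der} and the chain rule,
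\[
e^{-\alpha\rho(\gamma)}\le t(a_1,a_2)\cdots t(a_{l-1},a_l)\,r_{a_l}^{2\alpha}.
\]
Summing over $a_1,a_2,\dots$ in turn and using \eqref{small}, we obtain
\[
\Sigma(\alpha)\le1+\sum_{l\ge1}2^{1-l}\sum_a\lambda(a)\,r_a^{2\alpha}\le3 .
\]
In particular, $\Gamma$ is discrete. There is no odd relation, by Lemma \ref{odd}.

{\bf 3.} Suppose that $x\in\sn$ and $\dist(x,K_i)\ge4\eta_i$. The caps $B(\omega,\ell)$ that correspond to the points of $A_i$ cover $B(x,\eta_i)$. Since $\eta_i\ge\sqrt\ell$,
\[
\sum_{a\in A_i}|\tau_a'(x)|^\alpha\ge\frac{c\,r^{2\alpha}}{\ell^n}\int_{B(x,\eta_i)}\frac{dy}{(|x-y|+2\ell)^{2\alpha}}\ge c'\Big(\frac r\ell\Big)^{2\alpha}\Lambda(\ell)=c'c_0,
\]
where $c'>0$ does not depend on $i$. By \eqref{collar} and the Borel--Cantelli lemma, $P_\alpha(x)=\infty$ for almost every $x$ outside all the balls $B_a$.

Every orbit in $D_\alpha$ has a point $x$ at which $P_\alpha$ is minimal. By \eqref{Pinv}, $|\tau_a'(x)|\le1$ for all $a$, so $x$ is interior to none of the balls. We have just shown that such points of $D_\alpha$ form a null set, since the sets $\sn\cap\partial B_a$ are null. Hence $|D_\alpha|=0$, and $\F_A$ is injective on $L^p$ by Theorem \ref{discrete}.
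\end{proof}

\end{document}
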